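\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\tp}{\operatorname{tp}}

\title{\bfseries Recognizability equals CMSO-definability\\
up to highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

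\begin{abstract}
We prove that a property of finite graphs is definable in counting monadic
second-order logic if and only if it is VR-recognizable and is definable on
every highly connected class. A class is highly connected if every cut of
bounded rank has a side of bounded size. No width bound is assumed. Every
subset of a highly connected class is recognizable, which explains the
classical non-definable sets of grids, and the theorem shows that there is no
other obstruction. We also prove a converse to Siebertz's recent theorem for
bounded clique-width: on a hereditary or recognizable class, the two notions
coincide only if the class has bounded clique-width. The first proof raises
connectivity one order at a time, using a definable laminar family whose torsos
either are more highly connected or have bounded rank-width. The second builds
recognizable properties from graphs that are minimal with a given well-linked
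set.
\end{abstract}

\section{Introduction and main results}

Courcelle showed that every graph property definable in counting monadic
second-order logic (CMSO) is recognizable by a locally finite
algebra~\cite{Cou90,CE12}. The converse is false, because each of the
uncountably many sets of square grids is recognizable. Work on the converse has
therefore proceeded under width bounds. Boja\'nczyk and Pilipczuk proved it for
bounded tree-width~\cite{BP16}. For the vertex-replacement (VR) algebra, it was
proved for bounded linear clique-width by Boja\'nczyk, Grohe, and
Pilipczuk~\cite{BGP21}, and for rank-width at most two by
Kalampakas~\cite{Kal26}. Siebertz has now extended it to all classes of bounded
clique-width~\cite{Sie26}.

These results leave two questions about the relation between the notions. The
first is what separates them when no width bound is imposed. The second is
whether bounded clique-width is necessary for them to coincide. This paper
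answers the first question for all finite graphs, and the second for all
hereditary classes and all recognizable classes.

Our conventions are as follows. Graphs are finite, simple, and undirected, and
properties and classes are closed under isomorphism. Formulas quantify over
vertices and vertex sets, and CMSO adds modular counting to MSO.
\emph{Recognizable} means recognized by a locally finite congruence of the full
VR algebra. A property is \emph{definable on} a class \(\cC\) if some CMSO
sentence agrees with it on all members of \(\cC\). A class is \emph{hereditary}
if it is closed under induced subgraphs. The \emph{rank} of a cut is the
\(\F_2\)-rank of the adjacency matrix between its sides. A graph is
\emph{\((q,k)\)-unbreakable} if every cut of rank at most \(k\) has a side with
at most \(q\) vertices. A class is \emph{highly connected} if for every \(k\)
there is a \(q\) such that all its members are \((q,k)\)-unbreakable. The square
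grids form such a class.

\begin{theorem}[Main theorem]\label{thm:main}
For every property \(\cP\) of finite graphs, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\cP\) is CMSO-definable;
\item \(\cP\) is recognizable, and is CMSO-definable on every highly connected
class.
\end{enumerate}
\end{theorem}

Recognizability places no restriction on the subsets of a highly connected
class (Proposition~\ref{prop:free}). Thus every failure of definability can be
seen on a class that behaves like the grids. A highly connected class of
bounded clique-width is finite, so the second half of (ii) is automatic when
\(\cP\) has bounded clique-width. That special case follows from Siebertz's
theorem, and we use it in the proof.

\begin{theorem}[Exact boundary]\label{thm:boundary}
Let \(\cC\) be a class that is hereditary or recognizable. The following are
equivalent:
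\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\cC\) has bounded clique-width;
\item every recognizable property is CMSO-definable on \(\cC\);
\item the recognizable properties have only countably many restrictions to
\(\cC\).
\end{enumerate}
\end{theorem}

The new implication is (iii)\(\Rightarrow\)(i). It is false for arbitrary
classes (Remark~\ref{rem:arbitrary}).

The closest precedent for Theorem~\ref{thm:main} is algorithmic. Lokshtanov,
Ramanujan, Saurabh, and Zehavi reduced CMSO model checking to graphs that are
unbreakable by small vertex separators~\cite{LRSZ18}; see also the
decompositions of~\cite{CLPPS19}. Their algorithm repeatedly replaces one side
of a separation by a small equivalent graph. A formula cannot carry out an
unbounded sequence of such replacements, so it needs a definable tree along
which all of them can be checked at once.

We construct this tree one order at a time. Suppose that every cut of rank less
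than \(k\) has a bounded side. A \emph{hub} is a bounded set that no cut of rank
\(k\) divides evenly, and its \emph{lobes} are the big maximal pieces that such
cuts separate from it. The main structural fact is that a lobe shares only
boundedly many vertices with all the other lobes together. After these vertices
are removed, the lobes of all hubs fit into one definable laminar family. Each
torso of this family is either unbreakable at order \(k\) or of bounded
rank-width. Finite states can then be checked at every node, and a diagonal
argument over \(k\) finishes the proof.

Several ideas come from earlier work. Hubs are finite witnesses for the tangles
of Robertson and Seymour~\cite{RS91}. Bounding the small sides separately at
each order goes back to Geelen, Gerards, Robertson, and Whittle~\cite{GGRW03}.
Our territories are the leftmost separations of Grohe and
Schweitzer~\cite{GS16}, which Siebertz also uses. The coherent frames, and the
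scheme of checking states along a transduced laminar tree, are those of
Kalampakas~\cite{Kal26}.

\section{Connectivity preliminaries}

Let \(G\) have vertex set \(V\) and adjacency matrix \(A\) over \(\F_2\). The
cut-rank function \(\rho(X)=\operatorname{rank}A[X,V\setminus X]\) is symmetric
and satisfies
\begin{align}
\rho(X\cap Y)+\rho(X\cup Y)&\le\rho(X)+\rho(Y),\label{eq:sub}\\
\rho(X\setminus Y)+\rho(Y\setminus X)&\le\rho(X)+\rho(Y).\label{eq:pos}
\end{align}
The condition \(\rho(X)\le k\) forbids invertible submatrices of size \(k+1\),
so it is first-order of quantifier rank \(2k+2\). Hence the class \(\cU(q,k)\)
of \((q,k)\)-unbreakable graphs is MSO-definable. We let \(\cU(q,-1)\) be the
class of all graphs.

A set \(W\) is \emph{well-linked} if
\(\rho(X)\ge\min\{|X\cap W|,|W\setminus X|\}\) for all \(X\subseteq V\). Its
subsets are then well-linked as well. We use two results of Oum and
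Seymour~\cite{OS06}. Rank-width and clique-width are bounded on the same
classes. For \(n\ge2\), a graph with no well-linked set of size \(n\) has
rank-width at most \(n\).

An \emph{\(r\)-port graph} is a possibly empty graph with a labelling \(\ell\)
of its vertices by vectors in \(\F_2^r\). For two such graphs, \(H\oplus K\) is
their disjoint union together with all edges \(xy\) such that \(x\in V(H)\),
\(y\in V(K)\), and \(\ell(x)\cdot\ell(y)=1\). The cuts of rank at most \(r\) are
exactly those that arise in this way. Given \(\cP\), write \(H\equiv_r H'\) if
\[
 H\oplus K\in\cP\iff H'\oplus K\in\cP
 \qquad\text{for every \(r\)-port graph }K.
\]
The following characterization is standard.

\begin{lemma}[Finite index]\label{lem:index}
A property is recognizable if and only if \(\equiv_r\) has finite index for
every \(r\).
\end{lemma}

\begin{proof}
The map \(H\mapsto H\oplus K\) is a one-hole VR context, which gives the forward
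implication. Conversely, consider a one-hole VR context whose hole has \(r\)
labels, and regard these as unit vectors. After the output labels are forgotten,
the context joins some pairs of label classes inside the hole and then applies
a map \(H\mapsto H\oplus K\). There are finitely many ways to do the first step.
Hence the syntactic congruence has finite index on each sort.
\end{proof}

\begin{proposition}[Arbitrary highly connected sets]\label{prop:free}
Every highly connected class, and hence each of its subclasses, is recognizable.
\end{proposition}

\begin{proof}
Fix \(r\), and let the class be contained in \(\cU(q,r)\). Up to isomorphism,
finitely many \(r\)-port graphs have at most \(q\) vertices. If \(H\) is larger,
then \(H\oplus K\) can be in the class only when \(K\) has at most \(q\)
vertices. Thus finitely many tests determine the \(\equiv_r\)-class of \(H\).
\end{proof}

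We write \(\tp_p(H)\) for the MSO theory of quantifier rank \(p\) of a labelled
graph. For a fixed vocabulary there are finitely many such \emph{types}, and
each is described by one sentence. We use two standard facts~\cite{CE12}. First,
equality of types is preserved by disjoint union and by quantifier-free
redefinition of edges and labels. Second, if \(\tp_p(H)=\tp_p(H')\), then every
vertex or vertex set of \(H\) has a counterpart in \(H'\) such that the two
expansions have the same type of rank \(p-1\).

We also use backward translation of formulas through CMSO
transductions~\cite{CE12}, and the next two theorems. The first follows from
the transduction of~\cite[Theorem~1.1]{Sie26} by the argument
of~\cite[Theorem~3.5]{BGP21}. The second is~\cite[Theorem~3.1]{CGKKK}, applied
to a definable set system.

\begin{theorem}[Siebertz]\label{thm:bounded}
For every \(b\), every recognizable property is CMSO-definable on the class of
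graphs of rank-width at most \(b\).
\end{theorem}

\begin{theorem}[Campbell, Guillon, Kant\'e, Kim, and K\"ohler]\label{thm:tree}
For every MSO formula with a set variable and set parameters, there is a
nondeterministic CMSO transduction with the following property. Suppose that the
formula defines a laminar family of nonempty sets that includes \(V\) and all
singletons. Then the transduction has an output, and every output is the input
graph together with the inclusion tree of the family, whose leaves are the
vertices.
\end{theorem}

The last preliminary lemma finds interchangeable parts in a family whose unions
all have small cut-rank.

\begin{lemma}[Repeated parts]\label{lem:repeat}
For all \(a,q\) there is an \(m\) with the following property. Let
\(P_1,\ldots,P_m\) be disjoint nonempty vertex sets, every union of which has
cut-rank at most \(a\). Then there is a set \(I\) of \(q+1\) indices such that,
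for all \(i,j\in I\) and \(x\in P_i\), some \(x'\in P_j\) has the same
neighbours as \(x\) outside \(P_i\cup P_j\).
\end{lemma}

\begin{proof}
Regard the remaining vertices as one further part. By symmetry, every union of
parts still has cut-rank at most \(a\). Choose sets \(S,T\) of equal and maximum
size such that no part meets both and \(A[S,T]\) is invertible. We allow
\(S=T=\varnothing\). The union of the parts meeting \(S\) shows that
\(|S|\le a\).

Let \(x\) lie in a part that avoids \(S\cup T\), and let \(y\notin S\cup T\) lie
in another part. If the part of \(y\) avoids \(S\), maximality makes
\(A[S\cup\{x\},T\cup\{y\}]\) singular, so
\[
 A(x,y)=A[x,T]\,A[S,T]^{-1}A[S,y].
\]
Otherwise that part avoids \(T\), and the same formula holds with \(x\) and
\(y\) exchanged. Thus the neighbours of \(x\) in \(S\cup T\) determine all its
neighbours outside its own part.

For each \(P_i\) avoiding \(S\cup T\), record the set of neighbourhoods in
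\(S\cup T\) that occur in \(P_i\). There are at most \(2^{4^a}\) records. For
\(m=2a+q2^{4^a}+1\), some \(q+1\) parts have the same record.
\end{proof}

\section{Hubs, lobes, and the laminar tree}\label{sec:hubs}

In this section and the next, fix \(k\ge0\), \(q\ge1\), and a graph
\(G\in\cU(q,k-1)\). Call a set \emph{large} if it has more than \(q\) elements.
The assumption on \(G\) reads
\begin{equation}\label{eq:large}
 \rho(X)\ge k\qquad\text{whenever \(X\) and \(V\setminus X\) are large.}
\end{equation}

Take \(m\) from Lemma~\ref{lem:repeat} with \(a=2k+q\). By the sunflower
lemma~\cite{ER60}, there is an \(N\) such that among more than \(N\) distinct
sets of size at most \(q\), some \(m+1\) have all their pairwise intersections
equal. Put
\[
 d=qN,\qquad Q=2q+d,\qquad c=q+k+1,\qquad w=Q+3c.
\]
These constants depend only on \(q\) and \(k\).

\begin{definition}[Hubs and lobes]
A \emph{hub} is a set \(W\) of \(w\) vertices such that every cut of rank at
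most \(k\) has a side with at most \(c\) elements of \(W\). A set \(X\) is
\emph{\(W\)-small} if \(\rho(X)\le k\) and \(|X\cap W|\le c\). A \emph{lobe} of
\(W\) is an inclusion-maximal \(W\)-small set that has more than \(Q\) vertices.
The \emph{private part} \(F^\circ\) of a lobe \(F\) consists of its vertices
that lie in no other lobe of \(W\). Two hubs are \emph{equivalent} if they have
the same small sets.
\end{definition}

Every well-linked set of size \(w\) is a hub. Exactly one side of a cut of rank
at most \(k\) is \(W\)-small, and the other contains at least \(w-c=Q+2c\)
elements of \(W\). In particular, the complement of a small set is large, and
\begin{equation}\label{eq:gap}
 \rho(X)\le k\ \text{ and }\ |X\cap W|\le 2c
 \quad\Longrightarrow\quad X\text{ is \(W\)-small}.
\end{equation}
Every \(W\)-small set with more than \(Q\) vertices lies in a lobe.

\begin{lemma}[Absorption]\label{lem:absorb}
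Let \(F\) be a lobe of \(W\), and let \(Z\) be a \(W\)-small set that is not
contained in \(F\). Then \(\rho(Z\cap F)<k\) and \(|Z\cap F|\le q\).
\end{lemma}

\begin{proof}
By maximality of \(F\), the set \(Z\cup F\) is not small. It has at most \(2c\)
elements of \(W\), so \(\rho(Z\cup F)>k\) by \eqref{eq:gap}. Now \eqref{eq:sub}
gives \(\rho(Z\cap F)<k\). The complement of \(Z\cap F\) is large, so
\eqref{eq:large} gives the bound on its size.
\end{proof}

Thus two lobes overlap in at most \(q\) vertices. We need a bound that holds for
all the overlaps of a lobe together.

\begin{lemma}[Private parts]\label{lem:private}
Every lobe \(F\) satisfies \(\rho(F^\circ)\le k\) and
\(|F\setminus F^\circ|\le d\). In particular, \(|F^\circ|>2q\).
\end{lemma}

\begin{proof}
Let \(X\subseteq F\) have cut-rank at most \(k\), and let \(E\) be another lobe
of the same hub. The set \(E\setminus X\) has more than \(Q-q\ge q\) vertices,
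and its complement is large. Hence \(\rho(E\setminus X)\ge k\), and
\eqref{eq:pos} gives \(\rho(X\setminus E)\le k\). By iteration,
\begin{equation}\label{eq:remove}
 \rho\bigl(F\setminus(E_1\cup\cdots\cup E_t)\bigr)\le k
 \qquad\text{for all lobes }E_1,\ldots,E_t\ne F.
\end{equation}
This proves the first assertion.

Suppose that \(|F\setminus F^\circ|>d\). The intersections of \(F\) with the
other lobes have size at most \(q\), so more than \(N\) of them are distinct.
Take a sunflower of \(m+1\) of them, with common intersection \(R\). At most one
equals \(R\). We therefore have intersections \(S_1,\ldots,S_m\) for which the
sets \(P_i=S_i\setminus R\) are disjoint and nonempty.

For a nonempty index set \(I\), put \(U_I=\bigcup_{i\in I}S_i\). Both \(F\) and
\(F\setminus U_I\) have cut-rank at most \(k\), by \eqref{eq:remove}. Hence
\(\rho(U_I)\le2k\), and \(\rho(U_I\setminus R)\le2k+q\). Apply
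Lemma~\ref{lem:repeat} to obtain a set \(I\) of \(q+1\) indices, and fix
\(j\in I\). Every row of \(A[U_I,V\setminus U_I]\) equals a row indexed by a
vertex of \(S_j\). By Lemma~\ref{lem:absorb},
\[
 \rho(U_I)\le\rho(S_j)<k.
\]
But \(U_I\) is large, and so is its complement, which contains \(V\setminus F\).
This contradicts \eqref{eq:large}.
\end{proof}

We next compare the lobes of different hubs.

\begin{lemma}[Two hubs]\label{lem:two}
Let \(W,W'\) be inequivalent hubs. Exactly one lobe \(F\) of \(W\) is not
\(W'\)-small, and exactly one lobe \(F'\) of \(W'\) is not \(W\)-small.
Moreover, \(F\cup F'=V\), and every other lobe of \(W\) is contained in \(F'\).
Consequently \(V\setminus F'\subseteq F^\circ\).
\end{lemma}

\begin{proof}
There is a set \(X\) such that \(X\) is \(W\)-small and \(V\setminus X\) is
\(W'\)-small. Both sides have at least \(w-c>Q\) vertices. Take a lobe
\(F\supseteq X\) of \(W\) and a lobe \(F'\supseteq V\setminus X\) of \(W'\).
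They cover \(V\), and neither is small for the other hub.

Let \(E\ne F\) be a lobe of \(W\). Then
\[
 |E\cap W'|\le|E\cap F|+|W'\setminus F|\le q+c\le 2c,
\]
so \(E\) is \(W'\)-small. This proves that \(F\) is unique, and uniqueness of
\(F'\) is symmetric. The large set \(E\setminus F\) lies in \(F'\).
Lemma~\ref{lem:absorb}, applied to \(W'\), gives \(E\subseteq F'\).
\end{proof}

We say that \(F\) is the lobe of \(W\) \emph{facing} \(W'\). Assume from now on
that \(G\) has a hub, and fix one hub \(W_0\) as the root. If \(W\) is not
equivalent to \(W_0\), its \emph{parent lobe} is the lobe facing \(W_0\), and
its \emph{territory} \(X_W\) is the complement of that lobe. If \(W\) is
equivalent to \(W_0\), it has no parent lobe and \(X_W=V\).

Let \(\cD_W\) consist of the private parts of the lobes of \(W\) other than the
parent lobe. These are pairwise disjoint subsets of \(X_W\). They are proper
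subsets, since \(X_W\) contains at least \(w-c\) elements of \(W\). Both \(X_W\)
and \(\cD_W\) depend only on the equivalence class of \(W\). Let \(\cF\) consist
of the singletons, the territories, and the members of all the families
\(\cD_W\). The members of \(\cF\) other than singletons are called \emph{inner}.
They all have cut-rank at most \(k\).

\begin{proposition}[Laminarity]\label{prop:laminar}
The family \(\cF\) is laminar, and one MSO formula defines it from \(W_0\). In
its inclusion tree:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the inner children of a territory \(X_W\) are the members of \(\cD_W\);
\item if an inner node \(X\) is not a territory, then all its inner children are
territories, and no hub \(W'\subseteq X\) has at most one vertex in each child
of \(X\).
\end{enumerate}
\end{proposition}

\begin{proof}
Definability follows directly from the definitions. Let \(W,W'\) be
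inequivalent, with facing lobes \(F,F'\). If both are parent lobes, then \(X_W\)
and \(X_{W'}\) are disjoint, because \(F\cup F'=V\).

Suppose that \(F\) is not the parent lobe of \(W\). We claim that \(F'\) is not
\(W_0\)-small. This is immediate if \(W\) is equivalent to \(W_0\). Otherwise
\(F'\) contains the parent lobe of \(W\), by Lemma~\ref{lem:two}, and so
contains at least \(w-c\) elements of \(W_0\). Thus \(F'\) is the parent lobe of
\(W'\), and the same lemma yields
\begin{equation}\label{eq:nested}
 X_{W'}\subseteq F^\circ\in\cD_W.
\end{equation}
So, for two inequivalent hubs, either the territories are disjoint or one
territory lies in a member of the other hub's family. This gives laminarity and
(i).

For (ii), write \(X=F^\circ\in\cD_W\). Suppose that a child \(Y\) of \(X\)
belongs to \(\cD_{W'}\). The hubs \(W,W'\) are inequivalent, since the members
of \(\cD_W\) are disjoint, and their territories meet. If \(X_W\) lay in a
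member of \(\cD_{W'}\), that member would be \(Y\), contrary to
\(Y\subsetneq X\). Hence \(X_{W'}\subseteq X\). Since \(X\) is not a territory,
\(Y\subsetneq X_{W'}\subsetneq X\), a contradiction.

Finally, let \(W'\subseteq X\) be a hub. Then \(F\) is not \(W'\)-small, so it
faces \(W'\), and \eqref{eq:nested} gives \(X_{W'}\subseteq X\). The inclusion
is proper, so \(X_{W'}\) lies in one child of \(X\). That child contains at
least \(w-c\ge2\) vertices of \(W'\).
\end{proof}

\section{Torsos and their connectivity}

From here to the end of Section~\ref{sec:evaluation}, port graphs have labels in
\(\F_2^k\), and \(\tp\) means \(\tp_p\) with \(p=2k+3\).

A \emph{frame} of an inner node \(X\) assigns distinct vertices \(b_t(X)\in X\)
to some of the slots \(t\in\{1,\ldots,k\}\), so that their rows form a basis of
the row space of \(A[X,V\setminus X]\). Fix a frame at every inner node. For
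\(x\in X\), let \(\ell_X(x)\in\F_2^k\) be the coordinate vector of its row. For
\(y\notin X\), let \(\ell^X(y)_t=A(b_t(X),y)\). Both vectors are zero in unused
slots. With
\[
 H_X=(G[X],\ell_X),\qquad O_X=(G-X,\ell^X),
\]
we have \(G=H_X\oplus O_X\).

\begin{construction}[Substitution]\label{con:torso}
The \emph{pieces} at \(X\) are the port graphs \(H_Y\), for the inner children
\(Y\) of \(X\), together with \(O_X\). The singleton children are the \emph{kept
vertices}.

Given a port graph \(J_Y\) for each inner child, form a port graph \(T\) from
the kept vertices and disjoint copies of the \(J_Y\). Retain the edges among the
kept vertices and inside each \(J_Y\). Regard a vertex of \(J_Y\) with label
\(a\) as the formal sum \(\sum_ta_tb_t(Y)\), taken over the used slots. Define
all other adjacencies by extending \(A\) bilinearly, and define the labels of
\(T\) by extending \(\ell_X\) linearly. We call \(T\) a \emph{torso} at \(X\).

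For a port graph \(K\), we say that \(T\oplus K\) is obtained by substituting
the \(J_Y\) and \(K\) for the pieces. The substitution is \emph{faithful} if
\(\tp(J_Y)=\tp(H_Y)\) for every \(Y\) and \(\tp(K)=\tp(O_X)\).
\end{construction}

Taking \(J_Y=H_Y\) for all \(Y\) gives back \(H_X\). Indeed, the row of
\(x\in Y\) on the columns outside \(Y\) is the sum prescribed by \(\ell_Y(x)\).
These columns include \(V\setminus X\), so the same sum gives \(\ell_X(x)\).

For each inner child \(Y\), the graph \(T\oplus K\) also has the form
\(J_Y\oplus O\). Here the \(t\)-th coordinate of a label in \(O\) records
adjacency to the formal vertex \(b_t(Y)\). On the substitute for any other
piece, these labels are a fixed linear function of that substitute's own labels.

\begin{lemma}[Faithful substitution]\label{lem:faithful}
Let \(G'=T\oplus K\) be obtained by a faithful substitution at \(X\).
\begin{enumerate}[label=\textup{(\alph*)}]
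\item We have \(\tp(T)=\tp(H_X)\). For every inner child \(Y\), the decomposition
\(G'=J_Y\oplus O\) satisfies \(\tp(O)=\tp(O_Y)\).
\item For every cut of \(G'\) of rank at most \(k\), there is a cut of \(G\) of
rank at most \(k\) that agrees with it on the kept vertices, and such that each
piece meets the same sides as its substitute.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace the pieces one at a time. Consider one of the labelled graphs in (a) and
a replacement inside it. Mark each vertex outside the replaced piece with the
vector in \(\F_2^k\) that determines its adjacency to that piece. The graph is
then obtained by a quantifier-free operation from the disjoint union of the
piece and a remainder that does not change. Its type is therefore preserved.

For (b), undo the replacements one at a time. In one step we pass from
\(J'\oplus O\) to \(J\oplus O\), where \(\tp(J')=\tp(J)\). Let \(Z'\) be a side
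of the current cut. Define \(Z\) to agree with \(Z'\) on \(O\), and choose it on
\(J\) so that
\[
 \tp_{p-1}(J,Z\cap V(J))=\tp_{p-1}(J',Z'\cap V(J')).
\]
Then \(J\) and \(J'\) meet the same sides. The two glued graphs, expanded by
\(Z\) and \(Z'\), have equal types of rank \(p-1=2k+2\). Hence the cut still has
rank at most \(k\).
\end{proof}

\begin{proposition}[The two kinds of torso]\label{prop:torso}
Let \(G'=T\oplus K\) be obtained by a faithful substitution at \(X\) in which
every substitute has at most \(s\) vertices, where \(s\ge1\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(X\) is a territory, then \(G'\) is \((sQ,k)\)-unbreakable.
\item Otherwise \(G'\) has rank-width at most \(s(w+1)\).
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let \(X=X_W\). By Proposition~\ref{prop:laminar}(i), the nonempty pieces are
the members of \(\cD_W\) and the parent lobe, if there is one. Transfer a cut of
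\(G'\) of rank at most \(k\) to \(G\) by Lemma~\ref{lem:faithful}(b), and let
\(Z\) be its \(W\)-small side.

We claim that \(Z\) meets at most \(Q\) pieces and kept vertices in total. This
is clear if \(|Z|\le Q\). Otherwise \(Z\) lies in a lobe \(F\). The set
\(F^\circ\) lies in a single piece, and \(|F\setminus F^\circ|\le d\) by
Lemma~\ref{lem:private}. The total is then at most \(d+1\le Q\). It follows that
the corresponding side in \(G'\) has at most \(sQ\) vertices.

(ii) Suppose that \(T\) has a well-linked set of size \(sw\). Choose a subset
\(U\) of size \(w\) with at most one vertex in each \(J_Y\). Replace each vertex
of \(U\cap V(J_Y)\) by an arbitrary vertex of \(Y\). This gives a set
\(W'\subseteq X\) with at most one vertex in each child of \(X\). By
Proposition~\ref{prop:laminar}(ii), it is not a hub. So some cut
\((Z,V\setminus Z)\) of rank at most \(k\) has more than \(c\) vertices of
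\(W'\) on each side.

This cut splits no inner child \(Y\). To see this, recall that \(Y\) is a
territory, so \(V\setminus Y\) is the parent lobe of some hub. One side of the
cut is small for that hub. This side has at least \(c>q\) vertices outside
\(Y\). By Lemma~\ref{lem:absorb}, it is contained in \(V\setminus Y\).

We can therefore define a cut of \(T\) by putting each \(J_Y\) on the side of
\(Y\). The same labels occur in \(J_Y\) and in \(H_Y\), since their types agree.
The matrix of the new cut is thus obtained from a submatrix of
\(A[Z,V\setminus Z]\) by repeating rows and columns. It has rank at most \(k\),
although each side has more than \(c\ge k\) elements of the well-linked set
\(U\). This is a contradiction.

Hence \(T\) has rank-width at most \(sw\). Adding a vertex increases rank-width
by at most one, so adding \(K\) gives the stated bound.
\end{proof}

\section{Frames and finite-state evaluation}\label{sec:evaluation}

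We first make the frames available to a formula. The argument is that
of~\cite[Lemma~5.1]{Kal26}, with \(k\) slots as in~\cite{Sie26}.

\begin{lemma}[Definable frames]\label{lem:frames}
A frame at every inner node can be specified by \(k\) unary colours on the
inclusion tree of \(\cF\). Both the frames and the validity of the colouring are
MSO-definable.
\end{lemma}

\begin{proof}
Choose frames from the root downwards. If \(Y\) is an inner child of \(X\), the
frame vertices of \(X\) that lie in \(Y\) have independent rows on
\(V\setminus X\), and hence on \(V\setminus Y\). Keep them in their slots and
extend them to a frame of \(Y\). There are enough slots because
\(\rho(Y)\le k\).

Give colour \(t\) to the child of \(X\) that contains \(b_t(X)\). Then slot
\(t\) is used at \(X\) exactly when \(X\) has a child of colour \(t\), and
\(b_t(X)\) is the leaf reached by following such children. A formula can check
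that these paths are unique, that they end in leaves, and that the resulting
rows form bases.
\end{proof}

Now fix a recognizable property \(\cP\). Proposition~\ref{prop:torso} controls a
torso only when it is glued to a graph that resembles the true outside. We
therefore test states only against such graphs. For a type \(\sigma\), write
\(H\approx_\sigma H'\) if \(\tp(H)=\tp(H')\) and
\[
 H\oplus K\in\cP\iff H'\oplus K\in\cP
 \qquad\text{for all \(K\) with }\tp(K)=\sigma.
\]
This relation has finite index by Lemma~\ref{lem:index}. Choose a representative
of each class.Choose also a finite nonempty set \(\mathcal K_\sigma\) of port graphs of type
\(\sigma\) that distinguishes any two classes having the same type. Thus the
class of \(H\) is determined by \(\tp(H)\) and by which of the graphs
\(H\oplus K\), for \(K\in\mathcal K_\sigma\), belong to \(\cP\). Let \(s\ge1\)
bound the sizes of all representatives and all test graphs. It depends only on
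\(\cP\) and \(k\).

The \emph{state} of an inner node \(X\) consists of \(\sigma_X=\tp(O_X)\) and
the \(\approx_{\sigma_X}\)-class of \(H_X\).

\begin{lemma}[States compose]\label{lem:compose}
If \(J_Y\approx_{\sigma_Y}H_Y\) for every inner child \(Y\) of \(X\), then the
resulting torso satisfies \(T\approx_{\sigma_X}H_X\).
\end{lemma}

\begin{proof}
The types agree by Lemma~\ref{lem:faithful}(a). Let \(\tp(K)=\sigma_X\). Start
with \(H_X\oplus K\) and replace the children one at a time. Every intermediate
graph comes from a faithful substitution. When \(Y\) is about to be replaced,
the graph is therefore \(H_Y\oplus O\) with \(\tp(O)=\sigma_Y\). Replacing
\(H_Y\) by \(J_Y\) preserves membership in \(\cP\).
\end{proof}

\begin{proposition}[One order of connectivity]\label{prop:step}
Let \(k\ge0\) and \(q\ge1\), and let \(\cP\subseteq\cU(q,k-1)\) be recognizable.
There is a \(q'\ge1\) such that, if \(\cP\cap\cU(q',k)\) is CMSO-definable, then
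so is \(\cP\).
\end{proposition}

\begin{proof}
Put \(q'=sQ\), and let \(\psi\) define \(\cP\cap\cU(q',k)\). By
Theorem~\ref{thm:bounded}, some sentence \(\chi\) defines \(\cP\) on graphs of
rank-width at most \(s(w+1)\).

Our sentence first requires \(G\in\cU(q,k-1)\). If \(G\) has no hub, then it has
no well-linked set of size \(w\). Its rank-width is at most \(w\), and we use
\(\chi\).

Otherwise guess a hub \(W_0\), and construct the inclusion tree of \(\cF\) by
Proposition~\ref{prop:laminar} and Theorem~\ref{thm:tree}. Guess frames by
Lemma~\ref{lem:frames}, and colour every inner node with a proposed state. At an
inner node \(X\), let \(T_X\) be the torso built from the representatives of the
states proposed at its children. For a fixed test graph \(K\), both \(T_X\) and
\(T_X\oplus K\) are MSO-interpretable in the decorated tree with \(X\) as a
parameter. The interpretation uses at most \(s\) copies of each inner child and
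of \(X\), and its adjacency formulas are those of Construction~\ref{con:torso}.
By backward translation we can therefore require the following at every inner
node \(X\).
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The proposed outside type \(\sigma\) equals \(\tp(O_X)\).
\item The representative \(J\) of the proposed class satisfies
\(\tp(J)=\tp(T_X)\).
\item For every \(K\in\mathcal K_\sigma\), the graph \(T_X\oplus K\) satisfies
\(\theta\) exactly when \(J\oplus K\in\cP\). Here \(\theta=\psi\) if \(X\) is a
territory, and \(\theta=\chi\) otherwise.
\end{enumerate}
The statements \(J\oplus K\in\cP\) are finitely many constants, and being a
territory is MSO-definable.

Suppose that the states proposed at the children of \(X\) are correct and that
(1) holds. Then every substitution in (3) is faithful. By
Proposition~\ref{prop:torso}, \(\theta\) decides correctly whether
\(T_X\oplus K\in\cP\). Hence (2) and (3) say exactly that
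\(J\approx_\sigma T_X\). By Lemma~\ref{lem:compose}, this says that the state
proposed at \(X\) is correct. By induction from the leaves, the conditions hold
at all nodes exactly when all proposed states are correct.

At the root the outside graph is empty, so the state determines whether
\(G\in\cP\). Require that it does belong. Backward translation through the
transduction gives the desired sentence.
\end{proof}

\section{From one order to all graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (i)\(\Rightarrow\)(ii) is Courcelle's theorem. Conversely, let
\(\cP\) be recognizable and not CMSO-definable. We find a highly connected class
on which it is not definable.

We construct numbers \(q_k\ge1\) and classes
\[
 \cU_k=\bigcap_{j\le k}\cU(q_j,j)
\]
such that no \(\cP\cap\cU_k\) is CMSO-definable. Start with \(q_{-1}=1\) and the
class \(\cU_{-1}\) of all graphs. The class \(\cU_{k-1}\) is MSO-definable, so
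\(\cP\cap\cU_{k-1}\) is recognizable. It is also contained in
\(\cU(q_{k-1},k-1)\). Apply Proposition~\ref{prop:step} to this property, and
let \(q_k\) be the resulting number \(q'\). Then \(\cP\cap\cU_k\) is not
definable.

Enumerate the CMSO sentences as \(\varphi_0,\varphi_1,\ldots\). Since \(\cU_k\)
is definable and \(\cP\cap\cU_k\) is not, there is a graph \(G_k\in\cU_k\) on
which \(\varphi_k\) and \(\cP\) disagree. No sentence defines \(\cP\) on the
class \(\{G_0,G_1,\ldots\}\). For each \(j\), all the \(G_k\) with \(k\ge j\)
are \((q_j,j)\)-unbreakable. Increasing \(q_j\) accounts for the finitely many
others. The class is therefore highly connected.
\end{proof}

One source of recognizable properties is order-invariant MSO~\cite{Cou96}. Its
sentences may use a linear order on the vertices, provided their truth does not
depend on the order chosen. This logic is stronger than CMSO in
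general~\cite{GR08}. The main theorem shows where any difference must arise.

\begin{corollary}[Order invariance]\label{cor:order}
Let \(\cC\) be CMSO-definable, and let \(\varphi\) be an MSO sentence that is
order-invariant on \(\cC\). Then \(\varphi\) is equivalent on \(\cC\) to a CMSO
sentence if and only if this holds on every highly connected subclass of
\(\cC\). In particular, it suffices that each such subclass has a linear order
that is CMSO-definable with set parameters.
\end{corollary}

\begin{proof}
Let \(\cP\) consist of the graphs in \(\cC\) that satisfy \(\varphi\). Order
\(H\oplus K\) by placing \(H\) before \(K\). Its membership in \(\cP\) then
depends on \(H\) only through its \(\equiv_r\)-class for \(\cC\) and the MSO
type of an arbitrary ordering of \(H\). Thus \(\cP\) is recognizable, and
Theorem~\ref{thm:main} applies. For the last assertion, guess the parameters of
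a linear order and substitute its definition into \(\varphi\).
\end{proof}

\section{Classes of unbounded clique-width}

We turn to Theorem~\ref{thm:boundary}. A cut of rank at most \(r\) has at most
\(r\) elements of a well-linked set on one of its sides. The next lemma shows
that only a bounded amount of information about that side matters, however large
the well-linked set is.

\begin{lemma}[Replacing the light side]\label{lem:light}
For every \(r\) there is a \(p\) with the following property. Let \(H,K,K'\) be
\(r\)-port graphs with vertex subsets \(W_H,W_K,W_{K'}\). Suppose that
\(|W_K|\le r\) and \(\tp_p(K,W_K)=\tp_p(K',W_{K'})\). Then \(|W_{K'}|=|W_K|\).
Moreover, \(W_H\cup W_K\) is well-linked in \(H\oplus K\) if and only if
\(W_H\cup W_{K'}\) is well-linked in \(H\oplus K'\).
\end{lemma}

\begin{proof}
The sizes agree once \(p>r\). Suppose that \(X\cup Y\), with
\(X\subseteq V(H)\) and \(Y\subseteq V(K)\), violates well-linkedness in
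\(H\oplus K\). The two blocks of its cut matrix that run between \(H\) and \(K\)
each have rank at most \(r\). Hence
\[
 \rho(X\cup Y)\ge\rho_H(X)+\rho_K(Y)-2r,\qquad \rho(X)\le\rho_H(X)+r.
\]
If \(\rho_K(Y)>4r\), then replacing \(Y\) by the empty set lowers the rank by at
least \(r\). It moves at most \(r\) elements of \(W_H\cup W_K\), so the cut
remains a violation. We may thus assume that \(\rho_K(Y)\le4r\).

Group the vertices of \(Y\) by their labels and their neighbours in
\(V(K)\setminus Y\). Group the vertices of \(V(K)\setminus Y\) in the same way,
using their neighbours in \(Y\). Each side has at most \(2^{5r}\) groups.
Vertices in one group have equal rows, or equal columns, in the cut matrix of
\(X\cup Y\). So \(\rho(X\cup Y)\) is determined by \((H,X)\) together with the
labels and adjacencies of the groups.

This finite table and the numbers \(|Y\cap W_K|\) and \(|W_K\setminus Y|\) are
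described by a first-order sentence about \((K,W_K,Y)\), of quantifier rank
bounded in terms of \(r\). For sufficiently large \(p\), some
\(Y'\subseteq V(K')\) satisfies the same sentence. Then \(X\cup Y'\) is a
violation in \(H\oplus K'\). The converse is symmetric.
\end{proof}

\begin{proposition}[Recognizable classes]\label{prop:recclass}
Every recognizable class \(\cC\) of unbounded clique-width contains an infinite
highly connected subclass.
\end{proposition}

\begin{proof}
For each \(n\), let \(G_n\) be a smallest member of \(\cC\) that has a
well-linked set \(W\) of size \(n\). Consider a cut of rank at most \(r\), and
write \(G_n=H\oplus K\) with \(|W\cap V(K)|\le r\). Classify the pair
\((K,W\cap V(K))\) by the \(\equiv_r\)-class of \(K\) for \(\cC\) and by the
type in Lemma~\ref{lem:light}. There are finitely many classes. Replacement
within a class preserves membership in \(\cC\) and the existence of a
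well-linked set of size \(n\). Hence \(K\) has minimum size in its class, and
this size is bounded independently of \(n\). The graphs \(G_n\) form the
required subclass.
\end{proof}

A hereditary class need not be closed under these replacements, so for such
classes we use vertex deletion instead. A set \(W\) is \emph{critical} in \(G\)
if it is well-linked in \(G\) but is not well-linked in \(G-v\) for any
\(v\notin W\). For \(\Omega\subseteq\mathbb N\), let \(\cP_\Omega\) consist of
the graphs that have a critical set whose size belongs to \(\Omega\).

\begin{lemma}[Criticality is recognizable]\label{lem:critical}
The property \(\cP_\Omega\) is recognizable for every
\(\Omega\subseteq\mathbb N\).
\end{lemma}

\begin{proof}
Fix \(r\), take \(p\) from Lemma~\ref{lem:light}, and put
\(\tau(K)=\tp_{p+2}(K)\). Suppose that \(W_H\cup W_K\) is critical in
\(H\oplus K\), with \(|W_K|\le r\), and that \(\tau(K')=\tau(K)\). Choose
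\(W_{K'}\) so that \(\tp_{p+1}(K',W_{K'})=\tp_{p+1}(K,W_K)\).

By Lemma~\ref{lem:light}, the set \(W_H\cup W_{K'}\) has the same size and is
well-linked in \(H\oplus K'\). Applying the lemma to \(H-v\) shows that deleting
any \(v\in V(H)\setminus W_H\) destroys this. For
\(v'\in V(K')\setminus W_{K'}\), there is a \(v\in V(K)\setminus W_K\) with
\[
 \tp_p(K'-v',W_{K'})=\tp_p(K-v,W_K).
\]
So deleting \(v'\) also destroys well-linkedness. Thus \(W_H\cup W_{K'}\) is
critical.

Let \(\Theta(H)\) be the set of types \(\tau(K)\) for which \(H\oplus K\) has a
critical set with size in \(\Omega\) and with at most \(r\) vertices in \(K\).
We have just shown that this condition depends only on \(H\) and \(\tau(K)\).
Every well-linked set has at most \(r\) vertices in \(H\) or in \(K\). Hence
\[
 H\oplus K\in\cP_\Omega
 \quad\Longleftrightarrow\quad
 \tau(K)\in\Theta(H)\ \text{ or }\ \tau(H)\in\Theta(K).
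\]
The pair \((\tau(H),\Theta(H))\) takes finitely many values and determines the
\(\equiv_r\)-class of \(H\).
\end{proof}

It remains to show that critical sets of very different sizes cannot occur in
the same graph. The proof uses chains of minimum cuts, as in work on
intertwining connectivities~\cite{HvZ14}.

\begin{lemma}[Critical sets control width]\label{lem:window}
If \(G\) has a critical set \(W\) of size \(n\), then every well-linked set of
\(G\) has size at most \(h(n)=n+2^n(n+1)\).
\end{lemma}

\begin{proof}
For \(B\subseteq W\), put \(s_B=\min\{|B|,|W\setminus B|\}\) and
\[
 \mathcal L_B=\{Z\subseteq V: Z\cap W=B,\ \rho(Z)=s_B\}.
\]
Every set with trace \(B\) on \(W\) has cut-rank at least \(s_B\). By
\eqref{eq:sub}, the family \(\mathcal L_B\) is closed under union and
intersection.

For \(v\notin W\), choose \(Z_v\subseteq V\setminus\{v\}\) violating
well-linkedness in \(G-v\), and let \(B=Z_v\cap W\). Restoring \(v\) adds one
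row or one column to the cut matrix. Hence both \(Z_v\) and \(Z_v\cup\{v\}\)
belong to \(\mathcal L_B\). Let \(V_B\) be the set of vertices assigned to \(B\)
in this way.

Suppose that \(V_B\) is nonempty, and take a maximal chain in \(\mathcal L_B\).
Its first member avoids \(V_B\), and its last member contains \(V_B\). For
\(v\in V_B\), let \(C\subsetneq C'\) be consecutive members with
\(v\in C'\setminus C\). The sets
\[
 C\cup(Z_v\cap C')\qquad\text{and}\qquad C\cup\bigl((Z_v\cup\{v\})\cap C'\bigr)
\]
belong to \(\mathcal L_B\), lie between \(C\) and \(C'\), and differ exactly in
\(v\). Thus \(C'=C\cup\{v\}\). The chain therefore acquires the vertices of
\(V_B\) one at a time.

If a well-linked set had \(n+2\) vertices in \(V_B\), some member of the chain
would leave at least \(\lfloor n/2\rfloor+1\) of them on each side. This is
impossible, since that member has cut-rank \(s_B\le n/2\). Summing over \(B\),
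and counting the vertices of \(W\), gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Theorem~\ref{thm:bounded} gives (i)\(\Rightarrow\)(ii). There are countably many
sentences, so (ii) implies (iii). Suppose that \(\cC\) has unbounded
clique-width.

If \(\cC\) is recognizable, Propositions~\ref{prop:recclass} and~\ref{prop:free}
give uncountably many recognizable subclasses of \(\cC\).

If \(\cC\) is hereditary, choose integers \(n_1\ge2\) and \(n_{i+1}>h(n_i)\).
For each \(i\), take a member of \(\cC\) with a well-linked set of size \(n_i\).
Delete vertices outside this set for as long as it stays well-linked. The
resulting graph \(G_i\) belongs to \(\cC\) and has a critical set of size
\(n_i\). By Lemma~\ref{lem:window}, it has no critical set of size \(n_j\) for
any \(j\ne i\). Therefore, for every \(\Omega\subseteq\{n_1,n_2,\ldots\}\),
\[
 G_i\in\cP_\Omega\quad\Longleftrightarrow\quad n_i\in\Omega.
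\]
These properties are recognizable by Lemma~\ref{lem:critical}, and their
restrictions to \(\cC\) are pairwise distinct. In both cases (iii) fails.
\end{proof}

\begin{remark}[Arbitrary classes]\label{rem:arbitrary}
Some assumption on \(\cC\) is necessary. Let \(G_n\) be the disjoint union of
\(n!\) copies of each graph on at most \(n\) vertices. These graphs have
unbounded clique-width. For a recognizable property, the \(\equiv_0\)-classes
form a finite commutative monoid under disjoint union. When \(n\) is large,
every element \(x\) of this monoid is represented by a graph on at most \(n\)
vertices, and \(x^{n!}\) is idempotent. The class of \(G_n\) is then the product
of all the idempotents, independently of \(n\). Thus every recognizable property
is finite or cofinite on \(\{G_1,G_2,\ldots\}\), and so is definable there.
\end{remark}

\section{Conclusion}

Theorem~\ref{thm:main} locates the whole difference between recognizability and
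CMSO-definability in the highly connected classes, where recognizability imposes
no condition. Theorem~\ref{thm:boundary} shows that bounded clique-width is the
exact hypothesis for the two notions to coincide on a hereditary or recognizable
class. The structural input is that, once lower-order cuts have bounded sides,
the lobes at the next order overlap only boundedly and can be organized by a
formula.

The argument does not give a new proof of the bounded clique-width case, which
enters through Theorem~\ref{thm:bounded}. It also gives no computable bound on
the numbers \(q_k\), since they depend on the sizes of representatives for an
arbitrary recognizable property. A natural next problem is to determine which
highly connected classes have a CMSO-definable linear order. By
Corollary~\ref{cor:order}, such results would extend the collapse of
order-invariant MSO to further dense classes of unbounded clique-width.

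\end{document}
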